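\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\trivlist
  \item[\hskip\labelsep{\itshape #1.}]\upshape}{\nobreak\noindent
  $\square$\endtrivlist}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\wt{wt}
\newcommand\te{\tilde e}
\newcommand\tf{\tilde f}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\tB{\widetilde B}

\begin{document}
\title{Reflections in a crystal of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\mathfrak g$ be a Kac-Moody algebra, not necessarily symmetrizable.
An identity of Baumann, Gaussent and Kamnitzer relates Saito reflections
along a reduced word to descending strings in a highest weight crystal.
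We extend it to every word, every integral weight $\lambda$ and every
element of $B(\infty)\otimes T_\lambda\otimes B(-\infty)$, and we
determine exactly when it keeps its original form. Along a reduced word,
the descending string parameters of any such element, in particular of
any element of an extremal weight crystal, are then given by the Lusztig
parameters of an explicitly constructed element of $B(\infty)$. In affine
type, a single element serves for all reduced words if and only if the
level of $\lambda$ is nonnegative.
\end{abstract}

\section{Statement of the results}
Fix any generalized Cartan matrix and let $\mathfrak g$ be its Kac-Moody
algebra. We write $\alpha_i$, $\alpha_i^\vee$ and $s_i$ for the simple
roots, coroots and reflections, $W$ for the Weyl group, $P$ for the
lattice of integral weights and $\leq$ for the dominance order. For an
integer $z$, put $z^\pm=\max(\pm z,0)$.

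Besides the operators $\te_i$ and $\tf_i$, the crystal $B(\infty)$ has
starred operators $\te_i^*$ and $\tf_i^*$, recalled in \S2. Capital
letters denote maximal powers: $E_i=\te_i^{\max}$, $F_i=\tf_i^{\max}$,
and likewise with stars. Saito's reflection \cite{S}, extended to
$B(\infty)$ so as to be constant on $i$-strings, is given by
$$\hat\sigma_ib=\tf_i^{J_i(b)}E_i^*b,\qquad J_i(b)=\vp_i(b)+\ve_i^*(b).$$
Given a word $\bi=(i_1,\ldots,i_\ell)$, set
$w_k=s_{i_1}\cdots s_{i_k}$, $w=w_\ell$ and
$\beta_k=w_{k-1}\alpha_{i_k}$. For a family of operators $O_i$, set
$O_\bi=O_{i_\ell}\cdots O_{i_1}$ and $O_{<k}=O_{i_{k-1}}\cdots O_{i_1}$.
The Lusztig parameters of $b$ along $\bi$ are the integers
$n_k(b)=\ve_{i_k}(\hat\sigma_{<k}b)$.

For $b\in B(\infty)$ and $\lambda\in P$, define
$$b_0=b,\qquad c_k=\vp_{i_k}(b_{k-1}\otimes t_\lambda)^+,\qquad
b_k=\tf_{i_k}^{c_k}b_{k-1},\qquad
d_k=\langle\alpha_{i_k}^\vee,w_{k-1}^{-1}\lambda\rangle.$$
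The main theorem of \cite{BGK} is the identity
\begin{equation}
\label{eq:BGK}
\hat\sigma_{i_\ell}\cdots\hat\sigma_{i_1}b=
\te_{i_\ell}^{*d_\ell}\cdots\te_{i_1}^{*d_1}b_\ell.
\end{equation}
It is proved there under four hypotheses: $\mathfrak g$ is
symmetrizable, $\lambda$ is dominant, $b\otimes t_\lambda$ belongs to
the highest weight crystal $B(\lambda)$, and $\bi$ is reduced. Our first
result needs none of them.

Let $B(-\infty)$ be the mirror image of $B(\infty)$, obtained by
exchanging $\te$ with $\tf$ and $\ve$ with $\vp$ and by negating weights.
For $b'\in B(-\infty)$, put $J_i(b')=\ve_i(b')+\vp_i^*(b')$ and
$\hat\tau_ib'=\te_i^{*J_i(b')}F_ib'$. Following Kashiwara \cite{K94},
consider the normal crystal
$$\tB=\bigsqcup_{\lambda\in P}B(\infty)\otimes T_\lambda\otimes B(-\infty).$$
It has a starred structure too. For $x=b\otimes t_\lambda\otimes b'$ and
$h=\langle\alpha_i^\vee,\lambda\rangle+\vp_i^*(b')-\ve_i^*(b)$, one sets
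$\ve_i^*(x)=\ve_i^*(b)+h^+$, $\vp_i^*(x)=\vp_i^*(b')+h^-$ and
\begin{equation}
\label{eq:star}
\te_i^*x=\begin{cases}
b\otimes t_{\lambda-\alpha_i}\otimes\te_i^*b'&\text{if }h>0,\\
\te_i^*b\otimes t_{\lambda-\alpha_i}\otimes b'&\text{if }h\leq0,
\end{cases}
\end{equation}
and $\tf_i^*$ is the partial inverse of $\te_i^*$. The descending string
parameters of $x$ along $\bi$ are the integers
$c_k(x)=\vp_{i_k}(F_{<k}x)$.

\begin{theorem}
\label{th:main}
For $x=b\otimes t_\lambda\otimes b'\in\tB$ and an index $i$, put
$D=(\ve_i^*(b)+\ve_i(b')-\langle\alpha_i^\vee,\lambda\rangle)^+$ and
$$R_ix=\te_i^{\,\min(D,J_i(b))}\hat\sigma_ib\ \otimes\
t_{\lambda-\ve_i^*(x)\alpha_i}\ \otimes\
\tf_i^{*\min(D,J_i(b'))}\hat\tau_ib'.$$
For every $x\in\tB$ and every word $\bi$, reduced or not, we have
$c_k(x)=\vp_{i_k}(R_{<k}x)$ and
\begin{equation}
\label{eq:main}
R_{i_\ell}\cdots R_{i_1}x=\te_{i_\ell}^{*d'_\ell}\cdots
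\te_{i_1}^{*d'_1}\,\tf_{i_\ell}^{c_\ell(x)}\cdots\tf_{i_1}^{c_1(x)}x,
\qquad\text{where }d'_k=\ve_{i_k}^*(R_{<k}x).
\end{equation}
\end{theorem}

Write $(b,\lambda)$ for $b\otimes t_\lambda\otimes u_{-\infty}$, and let
$X$ be the set of these elements. For $x=(b,\lambda)$, we have
$c_k(x)=c_k$, $F_\bi x=(b_\ell,\lambda)$ and
\begin{equation}
\label{eq:RX}
R_i(b,\lambda)=\bigl(\te_i^{\,\min(m,J_i(b))}\hat\sigma_ib,\
s_i\lambda-m\alpha_i\bigr),\qquad
m=\vp_i^*(x)=(\ve_i^*(b)-\langle\alpha_i^\vee,\lambda\rangle)^+.
\end{equation}
Both sides of \eqref{eq:main} thus lie in $X$. Hence all the starred
operators in \eqref{eq:main} act on the first factor, and we obtain an
identity in $B(\infty)$. It is \eqref{eq:BGK} when the corrections $m$
vanish at each step. Accordingly, we say that $(b,\lambda)$ is
\emph{adapted} to $\bi$ if
$$\ve_{i_k}^*(\hat\sigma_{<k}b)\leq d_k\qquad\text{for }1\leq k\leq\ell.$$

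Let $S_i^*$ be the involution of $\tB$ that reverses the starred
$i$-strings. For any $\lambda\in P$, the extremal weight crystal
$B(\lambda)$ of \cite{K94} consists of the elements
$x=b\otimes t_\lambda\otimes b'$ such that $\ve_i^*(y)\vp_i^*(y)=0$ for
all $i$ and all $y=S_{j_r}^*\cdots S_{j_1}^*x$.

\begin{theorem}
\label{th:range}
Let $x=(b,\lambda)\in X$ and let $\bi$ be any word.
\begin{enumerate}
\item[(i)] The element $x$ is adapted to $\bi$ if and only if all the
$d_k$ are nonnegative and \eqref{eq:BGK} holds for every prefix of $\bi$.
\item[(ii)] If $x$ is adapted to $\bi$, then for each $k$ we have
$\vp_{i_k}(b_{k-1}\otimes t_\lambda)\geq0$ and
\begin{equation}
\label{eq:MG}
c_k(x)=\langle\beta_k^\vee,\wt x\rangle+n_k(b)+
\sum_{p<k}\langle\beta_k^\vee,\beta_p\rangle\,n_p(b).
\end{equation}
\item[(iii)] Suppose that $x$ belongs to $B(\lambda)$, or to the
connected component of $(u_\infty,\lambda)$. Then $x$ is adapted to $\bi$
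if and only if all the $d_k$ are nonnegative.
\end{enumerate}
\end{theorem}

When $\lambda$ is dominant and $\bi$ is reduced, all the $d_k$ are
nonnegative, so Theorem~\ref{th:range} contains the theorem of
\cite{BGK}. The next result shows that the linear formula \eqref{eq:MG}
covers the whole of $\tB$. Call two elements of $\tB$ \emph{equivalent}
if they are connected by starred operators. Equivalent elements have the
same weight and the same descending string parameters.

\begin{theorem}
\label{th:all}
Let $x\in\tB$ and let $\bi$ be a reduced word. Suitable operators
$F_j^*$ send $x$ to an element $y\in X$. The operator
$$T=F_{i_1}^*\cdots F_{i_\ell}^*\,E_{i_\ell}^*\cdots E_{i_1}^*$$
preserves $X$, and some iterate $T^ry=(b,\mu)$ is adapted to $\bi$. The
descending string parameters of $x$ along $\bi$ are given by
\eqref{eq:MG} for this element $b$.
\end{theorem}

Here $b$ depends on $\bi$. In the symmetrizable case, we can construct
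such a $b$ without iteration, sharpen Theorem~\ref{th:range}~(i), and
decide when one $b$ works for all words. Put
$\nu_\bi(x)=w\wt(F_\bi x)-\wt x$.

\begin{theorem}
\label{th:sym}
Assume that $\mathfrak g$ is symmetrizable.
\begin{enumerate}
\item[(i)] For $y\in X$ and $\bi$ reduced, the element
$F_{i_1}^*\cdots F_{i_\ell}^*y$ lies in $X$ and is adapted to $\bi$.
\item[(ii)] If $\bi$ is reduced and all the $d_k$ are nonnegative, then
the single equality \eqref{eq:BGK} holds if and only if $(b,\lambda)$ is
adapted to $\bi$.
\item[(iii)] Let $x\in\tB$. There exists $b\in B(\infty)$ such that
\eqref{eq:MG} holds along every reduced word if and only if the set
$\{\nu_\bi(x)\mid\bi\text{ reduced}\}$ is finite. In affine type, this
happens if and only if $\wt x$ has nonnegative level.
\end{enumerate}
\end{theorem}

For example, in type $A_1^{(1)}$, take $\lambda=\Lambda_1-\Lambda_0$ and
$x=(u_\infty,\lambda)$. Then $x$ is adapted to the words
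$(1,0,1,\ldots)$, the element $F_0^*x=(\tf_0u_\infty,s_0\lambda)$ is
adapted to the words $(0,1,0,\ldots)$, and $b=\tf_0u_\infty$ works for
both families. We do not know whether Theorem~\ref{th:sym} holds without
symmetrizability. Outside finite and affine types, we have no description
of the finiteness condition in terms of $\lambda$.

As noted in \cite{BGK}, identity \eqref{eq:BGK} for one letter goes back
to Muthiah and Tingley \cite{MT}. For highest weight crystals of finite
type, \eqref{eq:MG} is Morier-Genoud's formula \cite{MG}, which Kamnitzer
\cite{Kam} and Ehrig \cite{E} interpreted on Mirkovi\'c-Vilonen polytopes.
Bozec and Gaussent \cite{BG} used \cite{BGK} to read the lower part of an
affine Mirkovi\'c-Vilonen polytope from a Littelmann path. All these works
deal with dominant weights. The crystal $\tB$ and the commutation of its
two structures are due to Kashiwara \cite{K94}. Our starting point is that
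$E_i^*F_i$ is a Saito reflection up to an explicit correction.
Preprojective algebras, on which \cite{BGK} relies, are needed here only
for Theorem~\ref{th:sym}.

\section{Proofs}
We use Kashiwara's tensor product rule: on $x\otimes y$, the operator
$\tf_i$ acts on $x$ if and only if $\vp_i(x)>\ve_i(y)$, and $\te_i$ acts
on $x$ if and only if $\vp_i(x)\geq\ve_i(y)$. The elementary crystal
$B_i$ has elements $b_i(n)$, $n\in\mathbb Z$, of weight $n\alpha_i$, with
$\vp_i=-\ve_i=n$ and $\ve_j=\vp_j=-\infty$ for $j\neq i$.

For the first three theorems, we need only the following facts about
$B(\infty)$. It is generated from $u_\infty$ by the $\tf_i$, which never
vanish, and $\ve_i(b)=\max\{n\mid\te_i^nb\neq0\}$. For each $i$, there is
a strict embedding
$$\Psi_i:B(\infty)\to B(\infty)\otimes B_i,\qquad
u_\infty\mapsto u_\infty\otimes b_i(0),$$
whose image involves only the $b_i(-p)$ with $p\geq0$. See \cite{K93} for
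the symmetrizable case and \cite[Theorem~3.3.2]{JL} for the general case.

\begin{lemma}
\label{le:image}
Let $B^i=\{a\mid\Psi_i(a)=a\otimes b_i(0)\}$. The image of $\Psi_i$ is
$Y=\{a\otimes b_i(-p)\mid a\in B^i,\ p\geq0\}$.
\end{lemma}
\begin{proof}
If $\tf_j$ acts on the left factor of $a\otimes b_i(-p)\in Y$, it also
acts on the left factor of $a\otimes b_i(0)$, so $\tf_ja\in B^i$. Thus
$Y$ is stable under the $\tf_j$ and contains the image.

Conversely, it suffices to check that each
$a\otimes b_i(-p)\in Y$ other than $u_\infty\otimes b_i(0)$ is sent into
$Y$ by some $\te_j$. If $a=u_\infty$, take $j=i$. Otherwise take $j$ with
$\te_ja\neq0$. Since $\Psi_i(\te_ja)$ cannot be $a\otimes b_i(1)$, we have
$\te_ja\in B^i$. Then $\te_j$ sends $a\otimes b_i(-p)$ either to
$\te_ja\otimes b_i(-p)$ or, only if $p>0$, to $a\otimes b_i(-p+1)$.
\end{proof}

If $\Psi_i(b)=a\otimes b_i(-p)$, then $\ve_i^*(b)=p$, the operators
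$\te_i^*$ and $\tf_i^*$ decrease and increase $p$ by one, and $E_i^*b=a$.
In the symmetrizable case, these are the conjugates of the unstarred
operators by the involution $*$ \cite{K93}. The tensor product rule gives
$$\ve_j(\tf_i^*b)\geq\ve_j(b),\qquad\ve_i^*(\tf_jb)\geq\ve_i^*(b),\qquad
\tf_i^pu_\infty=\tf_i^{*p}u_\infty.$$
In particular, every $b\neq u_\infty$ has some $\ve_j^*(b)>0$.

\begin{lemma}
\label{le:rank1}
Let $b\in B(\infty)$ and $J=J_i(b)$. Then $J\geq0$, and for all $m\geq0$,
$$E_i^*\tf_i^mb=\tf_i^{\min(m,J)}E_i^*b,\qquad
E_i\tf_i^{*m}b=\tf_i^{*\min(m,J)}E_ib.$$
\end{lemma}
\begin{proof}
Write $\Psi_i(b)=a\otimes b_i(-p)$. Then
$\vp_i(b)=\max(-p,\vp_i(a)-2p)$, so $J=(\vp_i(a)-p)^+$. When $\tf_i$ is
applied repeatedly, it acts $J$ times on $a$ and afterwards on the right
factor. This gives the first equality. The second follows from
$$E_i(a\otimes b_i(-p))=E_ia\otimes b_i(-\min(p,\vp_i(a)))$$
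and from $\min(p+m,\vp_i(a))=\min(p,\vp_i(a))+\min(m,J)$.
\end{proof}

Thus $\hat\sigma_ib=E_i^*\tf_i^mb$ for large $m$. So $\hat\sigma_i$ is
indeed constant on $i$-strings, and agrees with the map used in
\cite{BGK}. Note also that $\ve_i^*(\hat\sigma_ib)=0$ and
$\wt\hat\sigma_ib=s_i(\wt b+\ve_i(b)\alpha_i)$.

The next lemma is proved in \cite{K94} for symmetrizable $\mathfrak g$.
We check it in general.

\begin{lemma}
\label{le:comm}
On $\tB$, the starred operators commute with the unstarred ones. The
former preserve $\wt$, $\ve_j$ and $\vp_j$. The latter preserve $\ve_i^*$
and $\vp_i^*$.
\end{lemma}
\begin{proof}
Use $\Psi_i$ and its mirror image to write $b\otimes t_\lambda\otimes b'$
as $a\otimes z\otimes a'$, where
$$z=b_i(-p)\otimes t_\lambda\otimes b_i(r),\qquad
p=\ve_i^*(b),\quad r=\vp_i^*(b').$$
The operators $\te_i^*$ and $\tf_i^*$ change only $z$. For $j\neq i$, we
have $\ve_j(z)=\vp_j(z)=-\infty$. With
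$h=\langle\alpha_i^\vee,\lambda\rangle+r-p$, the four numbers
$\ve_i(z)$, $\vp_i(z)$, $\ve_i^*(x)$, $\vp_i^*(x)$ attached to our
element $x$ are
$$(\ve,\vp,\ve^*,\vp^*)=(p+h^-,\ r+h^+,\ p+h^+,\ r+h^-).$$
Together with $\wt z$ they determine $z$, because $p=\min(\ve,\ve^*)$ and
$r=\min(\vp,\vp^*)$.

On $z$, the operator $\tf_i$ increases $p$ if $h>0$ and decreases $r$ if
$h\leq0$. In both cases it adds $(1,-1,0,0)$ to the quadruple. By
\eqref{eq:star}, $\te_i^*$ adds $(0,0,-1,1)$ and preserves $\wt z$. These
two moves commute. Moreover, the factor of $a\otimes z\otimes a'$ on which
an unstarred operator acts depends only on the values of $\wt$, $\ve_j$
and $\vp_j$ on the three factors, and $\te_i^*$ does not change them.
\end{proof}

For $x=b\otimes t_\lambda\otimes b'$, the tensor product rule and
\eqref{eq:star} give
\begin{equation}
\label{eq:max}
\begin{aligned}
F_ix&=\tf_i^{\,g^+}b\otimes t_\lambda\otimes F_ib',\\
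E_i^*x&=E_i^*b\otimes t_{\lambda-\ve_i^*(x)\alpha_i}\otimes\te_i^{*h^+}b',\\
F_i^*x&=\tf_i^{*h^-}b\otimes t_{\lambda+\vp_i^*(x)\alpha_i}\otimes F_i^*b',
\end{aligned}
\end{equation}
where $g=\vp_i(b)+\langle\alpha_i^\vee,\lambda\rangle-\ve_i(b')$ and $h$
is as in \eqref{eq:star}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first show that $R_i=E_i^*F_i=F_iE_i^*$. Using one order for the first
factor and the other order for the remaining two, we find
$$E_i^*F_ix=E_i^*\tf_i^{\,g^+}b\ \otimes\
t_{\lambda-\ve_i^*(x)\alpha_i}\ \otimes\ F_i\te_i^{*h^+}b'.$$
Put $D_0=\ve_i^*(b)+\ve_i(b')-\langle\alpha_i^\vee,\lambda\rangle$, so that
$g=J_i(b)-D_0$ and $h=J_i(b')-D_0$. For $J\geq0$, we have
$\min((J-D_0)^+,J)=J-\min(D_0^+,J)$. The first equality of
Lemma~\ref{le:rank1} and the mirror image of the second now identify the
outer factors with those of $R_ix$.

By Lemma~\ref{le:comm}, it follows that $R_\bi=E_\bi^*F_\bi$ and
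$R_{<k}=E^*_{<k}F_{<k}$. The same lemma gives
$\vp_{i_k}(R_{<k}x)=\vp_{i_k}(F_{<k}x)=c_k(x)$ and
$d'_k=\ve_{i_k}^*(E_{<k}^*F_\bi x)$. So $d'_1,\ldots,d'_\ell$ are the
successive exponents with which $E_\bi^*$ acts on $F_\bi x$.
\end{proof}

For $x\in\tB$ and a word $\bi$, set
$$n_k(x)=\ve_{i_k}(F_{<k}x)=\ve_{i_k}(R_{<k}x),\qquad
m_k(x)=\vp_{i_k}^*(E^*_{<k}x)=\vp_{i_k}^*(R_{<k}x).$$
The $n_k(x)$ are invariant under starred operators and the $m_k(x)$ under
unstarred ones. Since $s_i\wt(F_ix)=\wt x+\ve_i(x)\alpha_i$, we have
\begin{equation}
\label{eq:nu}
\nu_\bi(x)=\sum_{k=1}^\ell n_k(x)\beta_k.
\end{equation}
Now $c_k(x)=n_k(x)+\langle\alpha_{i_k}^\vee,\wt F_{<k}x\rangle$. Applying
\eqref{eq:nu} to the prefixes of $\bi$, we see that \eqref{eq:MG} holds
for all $k$ if and only if $n_k(x)=n_k(b)$ for all $k$.

\begin{proof}[Proof of Theorem~\ref{th:range}]
Suppose that $m_1(x)=\cdots=m_{k-1}(x)=0$. Then \eqref{eq:RX} gives
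\begin{equation}
\label{eq:step}
R_{<k}x=(\hat\sigma_{<k}b,\ w_{k-1}^{-1}\lambda),\qquad
m_k(x)=(\ve_{i_k}^*(\hat\sigma_{<k}b)-d_k)^+,\qquad d'_k=d_k+m_k(x).
\end{equation}
Hence \emph{$x$ is adapted to $\bi$ if and only if all the $m_k(x)$ vanish}.

(i) If $x$ is adapted, then $d_k=d'_k\geq0$, and \eqref{eq:main} is
\eqref{eq:BGK} for each prefix. Conversely, assume the conditions in (i),
and assume inductively that $m_1(x)=\cdots=m_{k-1}(x)=0$. By
Theorem~\ref{th:main}, the first factor of $R_{i_k}R_{<k}x$ is
$$\te_{i_k}^{*(d_k+m_k(x))}\te_{i_{k-1}}^{*d_{k-1}}\cdots
\te_{i_1}^{*d_1}b_k=\te_{i_k}^{*m_k(x)}\hat\sigma_{i_k}\hat\sigma_{<k}b.$$
Since $\te_{i_k}^*$ kills the image of $\hat\sigma_{i_k}$, this forces
$m_k(x)=0$.

(ii) Put $\gamma=\hat\sigma_{<k}b$. Then
$\vp_{i_k}(\gamma\otimes t_{w_{k-1}^{-1}\lambda})=\vp_{i_k}(\gamma)+d_k
\geq J_{i_k}(\gamma)\geq0$. The tensor product rule therefore gives
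$n_k(x)=\ve_{i_k}(R_{<k}x)=\ve_{i_k}(\gamma)=n_k(b)$, whence
\eqref{eq:MG}. By (i), $b_{k-1}$ is obtained from $\gamma$ by operators
$\tf_j^*$, so $\ve_{i_k}(b_{k-1})\geq\ve_{i_k}(\gamma)$. As
$b_{k-1}\otimes t_\lambda$ and $\gamma\otimes t_{w_{k-1}^{-1}\lambda}$ have
the same weight, we get $\vp_{i_k}(b_{k-1}\otimes t_\lambda)\geq0$.

(iii) The element $(u_\infty,\lambda)$ is adapted exactly when all the
$d_k$ are nonnegative, and the $m_k$ are constant on its connected
component. Now let $x\in B(\lambda)$ and suppose that
$m_1(x)=\cdots=m_{k-1}(x)=0$. Then $y=E^*_{<k}x$ equals $S^*_{<k}x$, so
$\ve_{i_k}^*(y)\vp_{i_k}^*(y)=0$. Since
$\ve_{i_k}^*(y)-\vp_{i_k}^*(y)=d_k$, we obtain $m_k(x)=d_k^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
By \eqref{eq:max}, $F_j^*$ acts as $F_j^*$ on the third factor. If this
factor is not $u_{-\infty}$, some $F_j^*$ lowers it strictly. So we reach
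$X$ after finitely many steps.

Let $y\in X$ and let $b'$ be the third factor of $E_\bi^*y$. Since
$F_\bi E_\bi^*y=R_\bi y$ lies in $X$, we have
$F_{i_\ell}\cdots F_{i_1}b'=u_{-\infty}$. On $B(-\infty)$, the operators
$F_i$ and $F_j^*$ commute, as one sees by projecting Lemma~\ref{le:comm}
to the third factor. Moreover $F_ic=u_{-\infty}$ implies
$F_i^*c=u_{-\infty}$. Hence
$F_{i_{\ell-1}}\cdots F_{i_1}(F_{i_\ell}^*b')=u_{-\infty}$, and by
induction $F_{i_1}^*\cdots F_{i_\ell}^*b'=u_{-\infty}$. This shows that
$Ty\in X$.

Denote by $\lambda(z)$ the weight of the middle factor of $z\in\tB$. From
\eqref{eq:max} and the relation
$\ve_i^*(z)-\vp_i^*(z)=\langle\alpha_i^\vee,\lambda(z)\rangle$, we get
$$s_i\lambda(E_i^*z)=\lambda(z)+\vp_i^*(z)\alpha_i,\qquad
\lambda(F_i^*z)=s_i\lambda(z)+\ve_i^*(z)\alpha_i.$$
Therefore
$$w\lambda(E_\bi^*y)=\lambda(y)+\sum_km_k(y)\beta_k,\qquad
\lambda(Ty)=w\lambda(E_\bi^*y)+\sum_km'_k\beta_k$$
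for some integers $m'_k\geq0$. As $\bi$ is reduced, each $w^{-1}\beta_k$
is a negative root. Thus
$$w^{-1}\lambda(Ty)\leq\lambda(E_\bi^*y)\leq w^{-1}\lambda(y),$$
and the second inequality is strict unless $y$ is adapted.

On the other hand, suppose that $y$ is equivalent to $x$. Because
$R_\bi y\in X$, we have
$$\lambda(E_\bi^*y)=\lambda(R_\bi y)\geq\wt R_\bi y=\wt F_\bi x.$$
So the weights $w^{-1}\lambda(T^ry)$ are bounded below, and they decrease
strictly as long as $T^ry$ is not adapted. Some $T^ry$ is therefore
adapted. The last assertion follows from Theorem~\ref{th:range}~(ii).
\end{proof}

From now on, $\mathfrak g$ is symmetrizable and all words are reduced. For
$b\in B(\infty)$, put
$$\nu_\bi(b)=\sum_kn_k(b)\beta_k=w\wt(\hat\sigma_\bi b)-\wt b.$$
We write $\mu\leq_w\mu'$ if $w^{-1}\mu\leq w^{-1}\mu'$, where $w$ is
always the product of the word $\bi$. The next lemma collects known
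properties of Harder-Narasimhan polytopes.

\begin{lemma}
\label{le:HN}
Let $b\in B(\infty)$ and let $\bi$, $\bj$ be reduced words.
\begin{enumerate}
\item[(a)] We have $0\leq\nu_\bi(b)\leq-\wt b$ and
$\nu_\bi(b)\leq_w\nu_\bj(b)$.
\item[(b)] For every $j$, we have $\nu_\bi(\tf_j^*b)\leq_w\nu_\bi(b)$.
\item[(c)] If $s_jw>w$ and $\nu_\bi(b)=0$, then $\nu_\bi(\tf_jb)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
As in \cite{BGK}, we may assume the Cartan matrix symmetric. Indeed,
unfolding \cite[\S5]{K96} replaces each simple root by the sum of an orbit
of orthogonal simple roots, each operator by the corresponding product,
and reduced words by reduced words.

Let $\Lambda$ be the completed preprojective algebra, and let $M$ be a
general point of the component $\Lambda_b$ of the nilpotent variety
attached to $b$ by Kashiwara and Saito \cite{KS}. Let $I_w$ be the tilting
ideal attached to $w$, and let $M^w$ be the image of
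$I_w\otimes_\Lambda\Hom_\Lambda(I_w,M)$ in $M$. We use two facts from
\cite[\S1.5 and \S5, in particular Proposition~5.24]{BKT}:
\begin{itemize}
\item $\Hom_\Lambda(I_w,M)$ has dimension-vector
$-\wt(\hat\sigma_\bi b)$, and $M^w$ has dimension-vector
$-w\wt(\hat\sigma_\bi b)$;
\item the dimension-vector of any submodule of $M$ is $\leq_w$ that of
$M^w$.
\end{itemize}
So $\nu_\bi(b)$ is the least element, for $\leq_w$, of the set of
dimension-vectors of the quotients of $M$. This proves (a).

Let $S_j$ be the simple module at $j$. By the construction of the crystal
operators in \cite{KS}, there are exact sequences
$$0\to S_j\to M'\to M\to0,\qquad0\to M\to M''\to S_j\to0,$$
with $M'$ and $M''$ general in $\Lambda_{\tf_j^*b}$ and $\Lambda_{\tf_jb}$.
Every quotient of $M$ is a quotient of $M'$, which gives (b). A quotient of
$M''$ has dimension-vector $\mu$ or $\mu+\alpha_j$, where $\mu$ is that of
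a quotient of $M$. Under the hypotheses of (c), both are $\geq_w0$. The
least dimension-vector is then that of the zero quotient.
\end{proof}

\begin{lemma}
\label{le:vanish}
Let $z\in\tB$ and let $\bi$ be a reduced word. For each $k$,
$$n_k(E_{i_1}\cdots E_{i_\ell}z)=0,\qquad
\vp_{i_k}(E_{<k}F_{i_1}\cdots F_{i_\ell}z)=0,\qquad
m_k(F_{i_1}^*\cdots F_{i_\ell}^*z)=0.$$
\end{lemma}
\begin{proof}
We first claim that if $s_jw>w$, $\nu_\bi(z)=0$ and $\tf_jz\neq0$, then
$\nu_\bi(\tf_jz)=0$. By Theorem~\ref{th:all}, we may replace $z$ by an
equivalent element $(b,\mu)$ adapted to $\bi$. Then $\tf_jz=(\tf_jb,\mu)$
is adapted too. The claim thus follows from Theorem~\ref{th:range}~(ii)
and Lemma~\ref{le:HN}~(c).

We prove the first equality by induction on $\ell$. Put
$\bi'=(i_2,\ldots,i_\ell)$ and $z'=E_{i_2}\cdots E_{i_\ell}z$, so that
$\nu_{\bi'}(z')=0$. We have $\ve_{i_1}(E_{i_1}z')=0$ and
$F_{i_1}E_{i_1}z'=F_{i_1}z'$. The claim, applied to $\bi'$ and $j=i_1$,
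gives $\nu_{\bi'}(F_{i_1}z')=0$. This completes the induction.

The mirror symmetry of $\tB$, which swaps the outer factors and exchanges
$\te_i$ with $\tf_i$, turns the first equality into the second. The
involution
$$(b\otimes t_\lambda\otimes b')^*=
b^*\otimes t_{-\lambda-\wt b-\wt b'}\otimes b'^*$$
exchanges the starred and unstarred structures \cite{K94}, and turns the
second equality into the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
(i) The operators $F_i^*$ preserve $X$, so this is the third equality of
Lemma~\ref{le:vanish}.

(ii) Fix $b$ and $\bi$, and put $\gamma=\hat\sigma_\bi b$. Call $\lambda$ a
solution if all the $d_k$ are nonnegative and \eqref{eq:BGK} holds. We must
show that $(b,\lambda)$ is adapted for every solution $\lambda$.

Given a solution, put $y_0=F_\bi(b,\lambda)=(b_\ell,\lambda)$ and
$y_k=\te_{i_k}^{*d_k}y_{k-1}$. By \eqref{eq:star}, if
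$0\leq d=\langle\alpha_i^\vee,\mu\rangle\leq\ve_i^*(c)$, then
$\te_i^{*d}(c,\mu)=(\te_i^{*d}c,s_i\mu)$. Hence
$y_\ell=(\gamma,w^{-1}\lambda)$ and $y_k=S_{i_k}^*y_{k-1}$. In particular
$\vp_{i_k}^*(y_{k-1})=\ve_{i_k}^*(y_k)$. Reading the chain
$y_0,\ldots,y_\ell$ forwards and backwards, we see that the vanishing of
these $\ell$ numbers is equivalent to each of the following conditions:
\begin{enumerate}
\item[(A)] $y_0$, or equivalently $(b,\lambda)$, is adapted to $\bi$;
\item[(B)] $\ve_{i_k}^*(F_{i_{k+1}}^*\cdots F_{i_\ell}^*y_\ell)=0$ for all $k$.
\end{enumerate}
The second equality of Lemma~\ref{le:vanish}, for the reversed word, gives
$\vp_{i_k}(E_{i_{k+1}}\cdots E_{i_\ell}y_0)=0$ for all $k$. The same holds
for the equivalent element $y_\ell$. This means that $y_\ell^*$, an element
of $X$ with first factor $\gamma^*$, is adapted to the reversed word. By
Theorem~\ref{th:range}~(ii), the numbers in (B) are then the Lusztig
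parameters of $\gamma^*$ along the reversed word. So (B) does not depend on
the solution $\lambda$.

Finally, if all the $\langle\alpha_i^\vee,\lambda\rangle$ are large, so are
the $d_k=\langle\beta_k^\vee,\lambda\rangle$. Such a $\lambda$ is a solution
satisfying (A). Therefore every solution satisfies (A).

(iii) If $b$ exists, then $\nu_\bi(x)=\nu_\bi(b)$ for all $\bi$, and these
weights form a finite set by Lemma~\ref{le:HN}~(a).

For the converse, call descendant of $y\in X$ any nonzero element
$\tf_{j_1}^*\cdots\tf_{j_r}^*y$. It lies in $X$, and the operators act on
the first factor. Let $(b,\mu)$ be equivalent to $x$. By (i), it has a
descendant adapted to $\bi$. Theorem~\ref{th:range}~(ii) and
Lemma~\ref{le:HN}~(b) then give
\begin{equation}
\label{eq:ineq}
\nu_\bi(x)\leq_w\nu_\bi(b).
\end{equation}
By the same two results, equality holds if $(b,\mu)$ is itself a descendant
of an element adapted to $\bi$. Applying (i) successively to finitely many
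words, we thus find a single $(b,\mu)$ for which \eqref{eq:ineq} is an
equality for all of them. For two words, Lemma~\ref{le:HN}~(a) yields
\begin{equation}
\label{eq:convex}
\nu_\bi(x)\leq_w\nu_\bj(x).
\end{equation}

Suppose now that $\nu_\bi(x)$ takes finitely many values. Choose finitely
many words realizing all of them, and choose $(b,\mu)$ as above for these
words. Given any $\bi$, let $\bj$ be a chosen word with
$\nu_\bj(x)=\nu_\bi(x)$. Then
$$\nu_\bi(b)\leq_w\nu_\bj(b)=\nu_\bj(x)=\nu_\bi(x)\leq_w\nu_\bi(b).$$
So $\nu_\bi(b)=\nu_\bi(x)$ for every reduced word. Comparing consecutive
prefixes, we get $n_k(b)=n_k(x)$ for all $k$, which is \eqref{eq:MG}.

It remains to treat affine type. Let $\delta$ be the primitive imaginary
root, and put $\mu_\bi=\wt x+\nu_\bi(x)=w\wt(F_\bi x)$. Then
$w^{-1}\mu_\bi\leq\wt x\leq\mu_\bi$.

A weight $\mu$ of negative level has a finite stabilizer, and its orbit is
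bounded below by an antidominant weight. So only finitely many $w$ satisfy
$w^{-1}\mu\leq\wt x$. As $W$ is infinite, $\mu_\bi$ takes infinitely many
values when the level is negative.

For nonnegative level, we use two theorems of Kashiwara. Every connected
component of $\tB$ contains an extremal element \cite[\S9.3]{K94}. Applied
to $x^*$, this shows that $x$ is equivalent to an element of some
$B(\lambda')$, where $\lambda'$ has the level of $\wt x$. Moreover, in
affine type the weights of $B(\lambda')$ lie in the convex hull of
$W\lambda'$ \cite[\S1 and \S5]{K02}. So all the $\mu_\bi$ lie in this hull.

If the level is positive, the $\mu_\bi$ lie between $\wt x$ and the
dominant weight in $W\lambda'$, so they are finitely many. If the level is
zero, $W\lambda'$ is finite modulo $\mathbb R\delta$. The $\nu_\bi(x)$ then
have a bounded, hence finite, image in the root lattice modulo
$\mathbb Z\delta$. If $\nu_\bj(x)-\nu_\bi(x)=t\delta$, then
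\eqref{eq:convex} gives $t\geq0$, because $W$ fixes $\delta$. By symmetry
$t=0$. So the $\nu_\bi(x)$ are finitely many in this case too.
\end{proof}

\end{document}
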